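\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Energy superdiffusion at fixed noise]{Energy superdiffusion at fixed noise strength for harmonic oscillators in two dimensions and in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

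\begin{abstract}
We study the mean energy of a lattice of planar harmonic oscillators, perturbed by a noise that conserves energy and momentum and placed in a constant magnetic field $B$. For the two dimensional lattice, and for the chain with $B\ne0$, the macroscopic equation was known only as a limit of the phonon Boltzmann equation, which requires sending the noise to zero first. We derive it from the microscopic dynamics at fixed noise strength. For the chain with $B\neq0$, on space scale $N$ and time scale $N^{5/3}$, the limit is $\partial_tT=-\hat c(-\partial_y^2)^{5/6}T$. In two dimensions it is a heat equation on the time scale $N^2/\log N$, and any non-zero field multiplies the diffusivity by exactly $2/3$. The constants are explicit. The estimates are uniform in the field and the noise, and they also give the crossover between the exponents $3/4$ and $5/6$.
\end{abstract}

\maketitle

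\section{Introduction}

This paper concerns the large scale transport of energy in a harmonic crystal whose velocities are perturbed by a conservative noise, see \eqref{sde} below. The model without a magnetic field was introduced in \cite{BBO}, where its Green--Kubo conductivity was shown to diverge like a power in dimension $d=1$ and logarithmically in $d=2$.

For the chain, the macroscopic equation was first obtained in two steps. A weak noise limit gives a linear Boltzmann equation \cite{BOS}, and the rescaled solutions of that equation converge to those of $\partial_tT=-\hat c(-\partial_y^2)^{3/4}T$, see \cite{JKO09}. Komorowski and St\c{e}pie\'n \cite{KS} joined the two limits, for space scales bounded by a power of the inverse noise strength. Noise of fixed strength was treated in \cite{JKO15} and, for a related model, in \cite{BGJ}. There are extensions to long range forces \cite{Su} and to chains with thermostats \cite{KO}. For $d\ge3$ the equilibrium energy correlations are diffusive \cite{BO}.

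Two cases have stayed at the two step stage. The first is the critical dimension $d=2$, where Basile \cite{Ba} proved that the Boltzmann equation has a diffusive limit under a logarithmically corrected scaling. The second is the chain of charged oscillators in a magnetic field, whose current correlations were computed in \cite{TSS,SS}. Saito, Sasada and Suda \cite{SSS} derived its Boltzmann equation and showed that this equation rescales to a fractional heat equation with the new exponent $5/6$. Cane \cite{Ca} found, also at the kinetic level, a L\'evy process that interpolates between $3/4$ and $5/6$ as the field vanishes. To our knowledge, in neither case has the macroscopic equation been derived from the dynamics with a noise of fixed strength.

Theorem \ref{main} below does this in both cases, and for the crossover. It allows the noise strength $\ga$ and the field to depend on the scale $N$, provided that they are bounded and $\ga N\to\infty$. The latter condition says that $N$ exceeds the mean free path, so the theorem covers the whole range between the kinetic regime and fixed noise.

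Our starting point is the method of \cite{KS}. There the Wigner transform is approximated using a Markov jump process, and the characteristic function of a heavy tailed additive functional of this process is estimated with a rate. The finite rank of the gain term reduces the resolvent to a small matrix. The approximation step is what confines \cite{KS} to weak noise. We apply the method to the microscopic equation itself. The energy follows \emph{exactly} a Markov renewal process on the bonds of the lattice, whose flights are damped waves instead of straight lines. Renewal equations of this kind were used by Lukkarinen \cite{Lu} for velocity flips, and the underlying expansion is the jump decomposition of an open quantum evolution \cite{Da}.

The proof has three parts. Theorem \ref{exponent} computes the L\'evy exponent of the flights. Theorem \ref{renewal} shows that this exponent governs the energy, uniformly in time. Theorem \ref{mixing} gives relaxation to equipartition, by a mixed term in the manner of hypocoercivity \cite{Vi}.

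\section{The model and preliminaries}

\subsection{Planar oscillators with a conservative noise}

We identify the plane with $\C$. The oscillator at $x\in\Z^d$ has displacement $q_x\in\C$ and velocity $v_x\in\C$, and
\begin{equation}\label{sde}
\begin{aligned}
dq_x&=v_x\,dt,\\
dv_x&=-(\alpha*q)_x\,dt-iBv_x\,dt+i\sqrt\ga\sum_{y:|y-x|=1}(v_x-v_y)\circ dw_{xy}.
\end{aligned}
\end{equation}
Here $w_{xy}=w_{yx}$ are independent real Brownian motions, one for each bond, and the differential is of Stratonovich type. The noise rotates the relative velocity of two neighbours. It preserves the sum of their velocities and their kinetic energy. For $d=2$, $B=0$ this is the model of \cite{BBO}, and for $d=1$ it is that of \cite{SSS}.

Let $\T^d=[-\pi,\pi]^d$ and $\hat f(k)=\sum_xf_xe^{-ik\cdot x}$. We write $\av f$ for the normalized integral over $\T^d$, and $|k|$ for the distance from $k$ to $0$ on the torus. We assume that
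\begin{itemize}
\item[a1)] $\alpha$ is real, even and exponentially decaying;
\item[a2)] $\hat\alpha(k)>0$ for $k\ne0$, and $\hat\alpha(k)=k\cdot Ak+O(|k|^4)$ with $A$ positive definite.
\end{itemize}
Then $\om=\sqrt{\hat\alpha}$ is Lipschitz and $\om(k)\asymp|k|$. Throughout, $0<\ga\le\ga_*$ and $|B|\le B_*$. The constants $C$, $c$, and those in $\lesssim$, $\asymp$, $O(\cdot)$, depend only on $d,\alpha,\ga_*,B_*$.

The wave function $\psi\in\ell^2(\Z^d;\C^2)$ is defined by $\hat\psi=(\om\hat q,\hat v)$. The energy at $x$ is
$$
\mathfrak e_x=\frac12|v_x|^2-\frac14\sum_y\alpha_{x-y}|q_x-q_y|^2 .
$$
It is a function of $\psi$, and $\sum_x\mathfrak e_x=\frac12\|\psi\|^2$.

\subsection{Statement of the main result}

Put $k_\pm=k\pm p/2$ for $p\in\R^d$. The Wigner transform is the $2\times2$ matrix
$$
W(t,p,k)=\tfrac12\,\E\big[\hat\psi(t,k_-)\hat\psi(t,k_+)^*\big].
$$
Let $L^\infty$ be the space of bounded $2\times2$ matrix functions on $\T^d$, with the essential supremum of the operator norm. For $X\in L^\infty$ put $\bar X=\frac12\av{\tr X}$. We write Schwartz functions as $\varphi(y)=\int e^{iu\cdot y}\check\varphi(u)du$.

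For each $N$ consider \eqref{sde} with parameters $\ga_N,B_N$ and a random initial condition independent of the noise. We assume that the spectra $\mathcal E_N(k)=N^{-d}\E|\hat\psi(0,k)|^2$ satisfy
\begin{equation}\label{H1}
\sup_N\av{\mathcal E_N}<\infty,\qquad \lim_{r\to0}\limsup_{N\to\infty}\int_{|k|<r}\mathcal E_N(k)dk=0,
\end{equation}
and that for some $T_0\in L^1(\R^d)$ and all Schwartz $\varphi$
\begin{equation}\label{H2}
\lim_{N\to\infty}N^{-d}\sum_x\varphi(x/N)\,\E\mathfrak e_x(0)=\int\varphi(y)T_0(y)dy .
\end{equation}
Condition \eqref{H1} excludes a macroscopic amount of energy in long waves. Independent centred $\psi_x$ with a slowly varying variance are an example. Finally, let
$$
s_j(k)=2\sin(k_j/2),\qquad \nu(k)=\sum_{j=1}^ds_j^2(k).
$$

\begin{thm}\label{main}
Assume a1), a2), \eqref{H1}, \eqref{H2}, and let $L_N:=\ga_NN\to\infty$. Define a time scale $\theta_N$ and a symbol $\Phi$ as follows.
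\begin{itemize}
\item[1)] If $d=1$ and $|B_N|L_N^{1/2}\to\infty$, then
$$
\theta_N=\ga_N^{2/3}|B_N|^{1/3}N^{5/3},\qquad \Phi(u)=\frac A3|u|^{5/3}.
$$
\item[2)] If $d=1$ and $|B_N|L_N^{1/2}\to b<\infty$, then
$$
\theta_N=\ga_N^{1/2}N^{3/2},\qquad
\Phi(u)=\frac1{2\pi}\int_\R\frac{Au^2y^2(y^4+Au^2)\,dy}{(y^4+Au^2)^2+b^2u^2y^2}.
$$
\item[3)] If $d=2$, then, with $r_N=\max\{L_N^{-1/2},(|B_N|/L_N)^{1/3}\}$,
$$
\theta_N=\frac{\ga_NN^2}{\log(1/r_N)},\qquad \Phi(u)=\frac{u\cdot A^{3/2}u}{2\pi\tr A^{1/2}}.
$$
\item[4)] If $d\ge3$ and $\ga_N\to\ga_\infty$, then
$$
\theta_N=\ga_NN^2,\qquad \Phi(u)=\frac{\ga_\infty^2}2|u|^2+\av{\frac{(u\cdot\nabla\om)^2}{\nu}}.
$$
\end{itemize}
Let $T(t,\cdot)$ have the Fourier transform $e^{-t\Phi(u)}\int e^{iu\cdot y}T_0(y)dy$. Then for all $t>0$, all Schwartz $\varphi$ and all $X\in L^\infty$,
\begin{align}
\lim_{N\to\infty}N^{-d}\sum_x\varphi(x/N)\,\E\mathfrak e_x(\theta_Nt)&=\int\varphi(y)T(t,y)dy,\label{lim1}\\
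\lim_{N\to\infty}N^{-d}\int\check\varphi(u)\av{\tr XW(\theta_Nt,u/N)}du&=\bar X\int\varphi(y)T(t,y)dy.\label{lim2}
\end{align}
The same holds if $\theta_N$ is replaced by an asymptotically equivalent sequence.
\end{thm}

In particular, let $\ga$ and $B$ be fixed. For $d=1$ and $B\ne0$, the profile at time $N^{5/3}t$ converges to the solution of
$$
\partial_tT=-\frac{A}{3\ga^{2/3}|B|^{1/3}}(-\partial_y^2)^{5/6}T .
$$
For $d=2$, the profile at time $N^2t/\log N$ converges to the solution of
$$
\partial_tT=\frac{\kappa}{2\pi\ga\tr A^{1/2}}\,\nabla\cdot(A^{3/2}\nabla T),\qquad
\kappa=\begin{cases}1/2,&B=0,\\1/3,&B\ne0.\end{cases}
$$
Part 2) with $b=0$ gives $\Phi(u)=2^{-3/2}A^{3/4}|u|^{3/2}$, which is the known law of \cite{JKO15}. Part 4) is included for completeness, compare \cite{BO}.

\subsection{The damped wave equation}

For a bond $e=\{x,x+\mathbf e_j\}$ let $m_e$ be its midpoint and $j$ its direction. Let $b_e=(0,(\delta_{x+\mathbf e_j}-\delta_x)/\sqrt2)$, and let $\Pi_e$ be the orthogonal projection onto $b_e$. The It\^o form of \eqref{sde} is
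\begin{equation}\label{ito}
d\psi=\cA\psi\,dt+2i\sqrt\ga\sum_e\Pi_e\psi\,dw_e,
\end{equation}
where $\cA$ is the Fourier multiplier
$$
\cA(k)=\begin{pmatrix}0&\om\\-\om&-iB-\Gamma\end{pmatrix},\qquad\Gamma=\ga\nu\asymp\ga|k|^2 .
$$
The coefficients are linear and bounded, so \eqref{ito} has a unique solution in $\ell^2$. Since $\cA+\cA^*=-4\ga\sum_e\Pi_e$, the norm $\|\psi(t)\|$ is almost surely constant.

Let $U(t,k)=e^{t\cA(k)}$. It is a contraction, and $U_{12}=-U_{21}$.

\begin{lemma}\label{decay}
For $k\ne0$ and $a,a'\in\{1,2\}$ not both equal to $1$,
$$
\|U(t,k)\|\le2e^{-c\ga|k|^4t},\qquad \int_0^\infty|U_{aa'}(t,k)|^2dt=\frac1{2\Gamma(k)}.
$$
\end{lemma}

\begin{proof}
Let $\phi'=\cA(k)\phi$. Then $(|\phi|^2)'=-2\Gamma|\phi_2|^2$ and
$$
\re(\bar\phi_1\phi_2)'\le-\frac\om2|\phi_1|^2+\frac{2\om^2+B^2+\Gamma^2}{2\om}|\phi_2|^2 .
$$
Take $\zeta=\Gamma\om/(2\om^2+B^2+\Gamma^2)\le8^{-1/2}$. The function $|\phi|^2+2\zeta\re(\bar\phi_1\phi_2)$ lies between $(1-\zeta)|\phi|^2$ and $(1+\zeta)|\phi|^2$. Its derivative is at most $-\zeta\om|\phi|^2$, and $\zeta\om\gtrsim\ga|k|^4$. This proves the first claim. Hence $2\Gamma\int_0^\infty|\phi_2|^2dt=|\phi(0)|^2$. This gives the second claim for $U_{21}$ and $U_{22}$, and so also for $U_{12}$.
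\end{proof}

\subsection{Evolution of the Wigner transform}

A subscript $\pm$ denotes evaluation at $k_\pm$. Put
$$
\beta_j=s_j(k_+)s_j(k_-)=2\big(\cos(p_j/2)-\cos k_j\big),\qquad\beta=\sum_j\beta_j,
$$
and $\sP={\rm diag}(0,1)$. Let $I$ denote the identity matrix.

If $e$ has direction $j$, the second component of $\hat b_e$ is $-ie^{-ik\cdot m_e}s_j(k)/\sqrt2$. Therefore, with the sum taken over the bonds of direction $j$,
\begin{equation}\label{bond}
\begin{gathered}
\av{\hat b_e(k_+)^*X\hat b_e(k_-)}=\tfrac12e^{ip\cdot m_e}\av{\beta_jX_{22}},\\
\sum_{e}e^{ip\cdot m_e}|(b_e,\psi)|^2=\tfrac12\av{\beta_j\hat\psi(k_+)^*\sP\hat\psi(k_-)}.
\end{gathered}
\end{equation}
It\^o's formula and \eqref{bond} give $\frac d{dt}\av{\tr XW}=\av{\tr(\cL_pX)W}$, where
$$
\cL_p=\cL_p^0+\cG_p,\qquad\cL^0_pX=\cA_+^*X+X\cA_-,\qquad\cG_pX=\ga\sum_j\av{\beta_jX_{22}}\beta_j\sP .
$$
The operator $\cL_p$ is bounded on $L^\infty$, so
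\begin{equation}\label{dual}
\av{\tr XW(t,p)}=\av{\tr(e^{t\cL_p}X)W(0,p)}.
\end{equation}
Exchanging the velocities of neighbours at rate $\ga$, that is $\psi\mapsto\psi-2\Pi_e\psi$, leads to the same $\cL_p$. All our results therefore hold for that noise too.

Let $L^2$ be the space of matrix functions with the norm $\|X\|_2^2=\av{|X|^2}$, where $|X|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{contr}
The semigroup $e^{t\cL_p}$ is a contraction on $L^\infty$ and on $L^2$. Moreover $\cL_0I=0$, and $\|\cL_p-\cL_0\|\lesssim|p|$ on both spaces.
\end{lemma}

\begin{proof}
Polarize \eqref{dual}, using two solutions driven by the same noise. Both conserve their norms, which gives the contraction on $L^\infty$. In $L^2$,
\begin{equation}\label{diss}
\re(X,\cL_pX)=-\av{\Gamma_+|\sP X|^2+\Gamma_-|X\sP|^2}+\ga\sum_j|\av{\beta_jX_{22}}|^2 .
\end{equation}
Since $\av{s_j^2(k_\pm)}=2$, the Schwarz inequality gives $|\av{\beta_jX_{22}}|^2\le2\av{s_j^2(k_\mp)|X_{22}|^2}$ for both signs. So \eqref{diss} is non-positive. The remaining claims follow from the definition, as $\cA(k)$ is Lipschitz.
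\end{proof}

We have $e^{t\cL_p^0}X=U_+^*XU_-$. If $|k|\ge|p|$ then $|k_\pm|\asymp|k|$, so Lemma \ref{decay} gives
\begin{equation}\label{free}
|(e^{t\cL^0_p}X)(k)|\lesssim e^{-c\ga|k|^4t}|X(k)|,\qquad|k|\ge|p| .
\end{equation}

The local energy is recovered from $W$ by
\begin{equation}\label{Hp}
\sum_xe^{ip\cdot x}\,\E\mathfrak e_x=\av{\tr H_pW},\qquad
H_p={\rm diag}\Big(\frac{\hat\alpha_++\hat\alpha_--\hat\alpha(p)}{2\om_+\om_-},\,1\Big).
\end{equation}
The numerator equals $-\sum_z\alpha_z(1-e^{ik_+\cdot z})(1-e^{-ik_-\cdot z})=O(|k_+||k_-|)$. Thus $\|H_p\|_\infty\lesssim1$. As $p\to0$, $H_p\to I$ uniformly on each set $|k|\ge r>0$.

\subsection{Probabilistic interpretation of the microscopic equation}\label{prob}

Duhamel's formula for the covariance of \eqref{ito} shows that $n_e(t)=4\ga\E|(b_e,\psi(t))|^2$ solves
$$
n_{e'}(t)=4\ga\E|(b_{e'},e^{t\cA}\psi(0))|^2+\sum_e\int_0^tn_e(t')\,\varpi(t-t',e,e')dt',
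$$
where $\varpi(t,e,e')=4\ga|(b_{e'},e^{t\cA}b_e)|^2$. Since
\begin{equation}\label{surv}
\sum_{e'}\varpi(t,e,e')=-\frac d{dt}\|e^{t\cA}b_e\|^2
\end{equation}
and $\|e^{t\cA}b_e\|\to0$, the function $\varpi(\cdot,e,\cdot)$ is a probability density. So the energy is carried by a Markov renewal process on the bonds.

A flight of this process from $e$ to $e'$ has a duration $\tau$, a displacement $\xi=m_{e'}-m_e$ and a final direction $\iota$. Write $\bE_i$ for the expectation when $e$ has direction $i$, and $\bE=d^{-1}\sum_i\bE_i$. By \eqref{bond}, for $\la\ge0$,
\begin{equation}\label{M}
M_{ij}(\la,p):=\bE_i\big[e^{-\la\tau+ip\cdot\xi};\iota=j\big]
=\ga\av{\beta_i\beta_j\int_0^\infty e^{-\la t}\,\overline{(U_+)_{22}}\,(U_-)_{22}\,dt}.
\end{equation}
The substitution $k\to-k$ shows that $M$ is real, so $e^{ip\cdot\xi}$ may be replaced by $\cos p\cdot\xi$. By Lemma \ref{decay}, the directions form a Markov chain with the transition matrix
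\begin{equation}\label{M0}
M_{ij}(0,0)=\av{s_i^2s_j^2/(2\nu)}.
\end{equation}
This matrix is symmetric, has positive entries and depends only on $d$.

\begin{lemma}\label{tau}
We have $\bE\tau=1/(2d\ga)$ and $\bE(\ga\tau)^{6/5}\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{surv}, the probability that $\tau>t$ is $(2d)^{-1}\av{\nu(|U_{12}|^2+|U_{22}|^2)}$. Integrating in $t$ with Lemma \ref{decay} gives the mean. By the semigroup property, the integral of this probability over $[t,\infty)$ is at most
$$
(2d\ga)^{-1}\av{\|U(t)\|^2}\lesssim\ga^{-1}\min\{1,(\ga t)^{-1/4}\}.
$$
So $\ga\tau$ has bounded moments of every order less than $5/4$.
\end{proof}

The L\'evy exponent of the flights is
\begin{equation}\label{Psi}
\Psi(p)=\frac{\bE(1-\cos p\cdot\xi)}{\bE\tau}=2\ga\Big(d-\sum_{i,j}M_{ij}(0,p)\Big).
\end{equation}

\section{Convergence of the Wigner transform}

For $p\neq 0$ put
$$
\eps=|p|/\ga,\qquad t_\eps=\ga^{-1}\eps^{-1/2},\qquad\rho_\eps(k)=\min\{1,\eps^{1/20}|k|^{-4}\}.
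$$
Note that $|p|\le\ga_*\eps$. Theorem \ref{main} will follow from a quantitative estimate.

\begin{thm}\label{quant}
For all $p\ne0$, $t\ge2t_\eps$ and $X\in L^\infty$,
$$
\Big|\av{\tr XW(t,p)}-\bar Xe^{-t\Psi(p)}\av{\tr W(0,p)}\Big|\le C\|X\|_\infty\av{\rho_\eps\,\E|\hat\psi(0,\cdot)|^2}.
$$
\end{thm}

For $a\in(0,2]$ we have $\rho_\eps\le\eps^{a/40}|k|^{-2a}$. So the error is a power of $\eps$ under the weighted condition on the initial data used in \cite{KS}. We have not tried to optimize the exponents.

The proof rests on the next three results, which are proved in Sections \ref{s4}--\ref{s6}. In them $\eps_0>0$ is a sufficiently small constant.

\begin{thm}\label{exponent}
If $0<\eps\le\eps_0$, then $0<\Psi(p)\lesssim\ga\eps^{3/2}$. In each case of Theorem \ref{main}, the exponent $\Psi_N$ with parameters $\ga_N,B_N$ satisfies $\theta_N\Psi_N(u/N)\to\Phi(u)$ for every $u\ne0$.
\end{thm}

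\begin{thm}\label{renewal}
If $0<\eps\le\eps_0$, then $\sup_{t\ge0}\|e^{t\cL_p}I-e^{-t\Psi(p)}I\|_2\lesssim\eps^{1/8}$.
\end{thm}

\begin{thm}\label{mixing}
If $X\in L^\infty$ and $\bar X=0$, then $\|e^{t\cL_0}X\|_2\lesssim(\ga t)^{-1/10}\|X\|_\infty$ for $t>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\|X\|_\infty=1$ and $D_t=e^{t\cL_p}X-\bar Xe^{-t\Psi}I$. By Lemma \ref{contr}, $\|D_t\|_\infty\le2$. This settles the case $\eps>\eps_0$, so assume $\eps\le\eps_0$.

By Lemma \ref{contr} and Theorem \ref{mixing}, for $t\ge t_\eps$,
$$
\|e^{t\cL_p}(X-\bar XI)\|_2\le\|e^{t_\eps\cL_p}(X-\bar XI)\|_2\lesssim(\ga t_\eps)^{-1/10}+t_\eps|p|\lesssim\eps^{1/20}.
$$
Together with Theorem \ref{renewal} this gives $\|D_t\|_2\lesssim\eps^{1/20}$ for $t\ge t_\eps$. Now
$$
\partial_tD_t=\cL^0_pD_t+\cG_pD_t+\bar Xe^{-t\Psi}(\cL_p+\Psi)I .
$$
For $t\ge t_\eps$ the last two terms are bounded in $L^\infty$ by $C(\ga\|D_t\|_2+|p|+\Psi)\lesssim\ga\eps^{1/20}$. Apply Duhamel's formula from time $t_\eps$ and use \eqref{free}. For $t\ge2t_\eps$ and $|k|\ge|p|$ we get
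$$
|D_t(k)|\lesssim e^{-c\ga|k|^4t_\eps}+\eps^{1/20}|k|^{-4}\lesssim\eps^{1/20}|k|^{-4}.
$$
Since $\rho_\eps=1$ for $|k|\le C|p|$, it follows that $|D_t(k)|\lesssim\rho_\eps(k)\lesssim\rho_\eps(k_\pm)$ for all $k$. We conclude by \eqref{dual} and the bound $|W(0,p,k)|\le\frac14\E(|\hat\psi(0,k_+)|^2+|\hat\psi(0,k_-)|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $u\ne0$ and $t>0$, and let $p=u/N$. Then $\eps=|u|/L_N\to0$. As $\Phi(u)>0$, Theorem \ref{exponent} shows that $\theta_N/t_\eps\to\infty$. By \eqref{H1}, $\av{\rho_\eps\mathcal E_N}\to0$.

Put $f_N(u)=N^{-d}\sum_xe^{iu\cdot x/N}\E\mathfrak e_x(0)$. These functions are uniformly bounded. By \eqref{Hp} and \eqref{H1}, $N^{-d}\av{\tr W(0,p)}-f_N(u)\to0$. Theorems \ref{quant} and \ref{exponent} now give
$$
N^{-d}\av{\tr XW(\theta_Nt,u/N)}-\bar Xe^{-t\Phi(u)}f_N(u)\to0 ,
$$
uniformly over bounded sets of $X$. This difference is bounded in $u$ and $N$, so we may integrate it against $\check\varphi$. By \eqref{H2} and the uniform bound, $f_N$ converges weakly-$*$ in $L^\infty(\R^d)$ to $\int e^{iu\cdot y}T_0(y)dy$. This proves \eqref{lim2}. For \eqref{lim1} take $X=H_{u/N}$ and note that $\bar H_{u/N}\to1$. The only property of $\theta_N$ that we used is $\theta_N\Psi_N(u/N)\to\Phi(u)$.
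\end{proof}

\section{Proof of Theorem \ref{exponent}}\label{s4}

\subsection{A formula for the exponent}

Put
$$
\sigma=\nu_++\nu_-,\qquad Q=\nu_-\hat\alpha_++\nu_+\hat\alpha_-,\qquad\delta=\frac{\hat\alpha_+-\hat\alpha_-}\ga,\qquad V=\sigma Q+\delta^2 .
$$
For $k_\pm\ne0$ the matrix $F=\int_0^\infty U_+^*\sP U_-dt$ solves $\cA_+^*F+F\cA_-=-\sP$. The $(1,1)$ entry of this equation says that $F_{12}=\om_+y$ and $F_{21}=-\om_-y$ for some $y$. The $(2,2)$ entry reads $\ga\delta y-\ga\sigma F_{22}=-1$. Eliminating $F_{11}$ from the two remaining entries gives $\delta F_{22}+(Q+iB\delta)y=0$. Hence
$$
\ga F_{22}=\frac{Q+iB\delta}{V+iB\sigma\delta}=\frac1\sigma\Big(1-\frac{\delta^2}{V+iB\sigma\delta}\Big).
$$
By \eqref{M}, $\sum_{i,j}M_{ij}(0,p)=\ga\av{\beta^2F_{22}}$, and this number is real. Also $\av\sigma=4d$. So \eqref{Psi} becomes
\begin{equation}\label{formula}
\Psi(p)=\frac\ga2\av{\sigma-\frac{4\beta^2}\sigma}+\ga\av G,\qquad
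G=\frac{2\beta^2}{\sigma}\,\frac{\delta^2V}{V^2+B^2\sigma^2\delta^2}.
\end{equation}

We have $2|\beta|\le\sigma$, strictly for almost every $k$, and
$$
\sigma-2\beta=16\sum_j\cos^2(k_j/2)\sin^2(p_j/4).
$$
Thus the first term in \eqref{formula} is positive. By dominated convergence it equals $\frac\ga2|p|^2(1+o(1))$ as $p\to0$.

\subsection{A bound for the integrand}

Let $k_\eps=\max\{\eps^{1/2},(|B|\eps)^{1/3}\}$. We claim that
\begin{equation}\label{dom}
0\le G(k)\lesssim\frac{\eps^2}{\max\{|k|,k_\eps\}^2}.
\end{equation}
For $|k|\le|p|$ this follows from $G\le\sigma/2\lesssim\eps^2$. For $|k|\ge|p|$ we have $\sigma\asymp|k|^2$, $Q\asymp|k|^4$ and $|\delta|\lesssim\eps|k|$. Therefore
$$
G\le\frac12\min\Big\{\frac{\delta^2}Q,\ \sigma,\ \frac V{B^2\sigma}\Big\}\lesssim\min\Big\{\frac{\eps^2}{|k|^2},\ |k|^2,\ \frac{|k|^4+\eps^2}{B^2}\Big\}.
$$
The first bound gives \eqref{dom} for $|k|\ge k_\eps$. For $|k|<k_\eps$, use the second if $k_\eps=\eps^{1/2}$, and the third otherwise.

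Since $k_\eps\ge\eps^{1/2}$, \eqref{dom} implies $\av G\lesssim\eps^{3/2}$. This proves the first claim of the theorem.

\subsection{Asymptotics}

Let $p=u/N$, so that $\eps=|u|/L_N$. When $k\to0$ and $|p|/|k|\to0$,
\begin{equation}\label{small}
\sigma\sim2|k|^2,\qquad\beta\sim|k|^2,\qquad Q\sim2|k|^2\,k\cdot Ak,\qquad\delta=\frac{2p\cdot Ak}\ga+O(\eps|k|^3).
\end{equation}
For $d=1,2$ the first term of \eqref{formula} is $O(\ga\eps^2)$. It will be seen to be negligible.

\emph{Dimension one.} In the regime \eqref{small},
$$
G(k)\sim\frac{A\eps^2k^2(k^4+A\eps^2)}{(k^4+A\eps^2)^2+B^2\eps^2k^2}.
$$
In case 1) we have $k_\eps^3=|B|\eps$ for large $N$, and $\eps^2/k_\eps^4\to0$. Hence $k_\eps^2\eps^{-2}G(k_\eps y)\to Ay^4/(1+y^6)$ for $y\ne0$. By \eqref{dom} the convergence is dominated, and $\int_\R y^4(1+y^6)^{-1}dy=2\pi/3$. So
$$
\Psi_N(u/N)\sim\frac A3\,\frac{\ga\eps^2}{k_\eps}=\frac A3\,\frac{|u|^{5/3}}{\theta_N}.
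$$
In case 2), $L_NG(L_N^{-1/2}y)$ converges to the integrand in the definition of $\Phi$. The convergence is again dominated. So $\Psi_N(u/N)\sim\ga_NL_N^{-3/2}\Phi(u)=\Phi(u)/\theta_N$.

\emph{Dimension two.} Fix a large $K$. By \eqref{dom}, the sets $|k|\le Kk_\eps$ and $|k|\ge1/K$ contribute $O(\eps^2\log K)$ to $\av G$. Between them,
$$
\frac{\delta^2}{\sigma Q}\lesssim\frac{\eps^2}{|k|^4}\le K^{-4},\qquad\frac{|B\delta|}{Q}\lesssim\frac{|B|\eps}{|k|^3}\le K^{-3}.
$$
So in this annulus \eqref{small} gives
$$
G(k)=\frac{(p\cdot Ak)^2}{\ga^2|k|^2\,k\cdot Ak}+o(1)\frac{\eps^2}{|k|^2},
$$
where $o(1)\to0$ uniformly as $N\to\infty$ and then $K\to\infty$. Integrating in polar coordinates,
$$
\Psi_N(u/N)\sim\frac{\log(1/k_\eps)}{\ga_NN^2}\cdot\frac1{4\pi^2}\int_{S^1}\frac{(u\cdot A\vartheta)^2}{\vartheta\cdot A\vartheta}\,d\vartheta .
$$
Here $\log k_\eps\sim\log r_N$. In an eigenbasis of $A$, with eigenvalues $a_1,a_2$, the mixed terms vanish by symmetry, and
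$$
\int_{S^1}\frac{\vartheta_j^2\,d\vartheta}{\vartheta\cdot A\vartheta}=\frac{2\pi}{\sqrt{a_j}\,(\sqrt{a_1}+\sqrt{a_2})}.
$$
This gives the symbol in case 3).

\emph{Higher dimensions.} For each $k\ne0$,
$$
L_N^2G(k)\to\frac{(u\cdot\nabla\hat\alpha)^2}{4\nu\hat\alpha}=\frac{(u\cdot\nabla\om)^2}\nu .
$$
By \eqref{dom} the convergence is dominated when $d\ge3$. Adding the first term of \eqref{formula} gives case 4). \qed

\section{Proof of Theorem \ref{renewal}}\label{s5}

We take the Laplace transform at $\la=\Psi(p)$. By Theorem \ref{exponent}, $0<\la\lesssim\ga\eps$.

\subsection{Reduction to a linear system}

Let $R=(\la-\cL_p^0)^{-1}$, so that $RX=\int_0^\infty e^{-\la t}U_+^*XU_-dt$. Put
$$
Z_j=R(\ga\beta_j\sP),\qquad Z=2\sum_jZ_j .
$$
By Lemma \ref{decay} and the Schwarz inequality, the trace norm of $R\sP$ is at most $(\Gamma_+\Gamma_-)^{-1/2}$. Also $\ga\sum_j|\beta_j|\le(\Gamma_+\Gamma_-)^{1/2}$. So each $Z_j(k)$ has trace norm at most $1$.

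Next, $(\la-\cL_p^0)I=2\ga\beta\sP+O(\la+|p|)$, and hence $Z-I=R\,O(\ga\eps)$. Use \eqref{free} for $|k|\ge|p|$, and the bounds $|Z|\lesssim1$, $|\la RI|\lesssim1$ for all $k$. This gives
$$
|Z-I|+|\la RI|\lesssim\min\{1,\eps|k|^{-4}\}.
$$
Consequently
\begin{equation}\label{Z}
\av{|Z-I|}\lesssim\eps^{1/4},\qquad\|Z-I\|_2+\|\la RI\|_2\lesssim\eps^{1/8}.
\end{equation}

Let $Y=(\la-\cL_p)^{-1}I$ and $a_j=\av{\beta_jY_{22}}$. Then $Y=R(I+\cG_pY)$, that is
\begin{equation}\label{Y}
Y=RI+\sum_ja_jZ_j .
\end{equation}
By \eqref{M}, $\av{\beta_i(Z_j)_{22}}=M_{ij}(\la,p)$. So the vector $a\in\C^d$ solves
\begin{equation}\label{sys}
a-M(\la,p)a=g,\qquad g_j=\av{\beta_j(RI)_{22}}.
\end{equation}
Since $U_{12}=-U_{21}$, we have $(RI)_{22}=\tr R\sP$. Thus $\ga g_j=\av{\tr Z_j}$, and \eqref{Z} gives
\begin{equation}\label{g}
|g_j|\le\ga^{-1},\qquad\sum_jg_j=\ga^{-1}\big(1+O(\eps^{1/4})\big).
\end{equation}

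\subsection{The characteristic function of a flight}

The entries of $\Delta=M(0,0)-M(\la,p)$ are
$$
\Delta_{ij}=\bE_i[1-e^{-\la\tau}\cos p\cdot\xi;\iota=j].
$$
They are non-negative. Hence $\|\Delta\|\le\eta$, where $\eta=\sum_{i,j}\Delta_{ij}$. We have
$$
\frac\eta d=\bE(1-e^{-\la\tau})+\bE(1-\cos p\cdot\xi)-\bE\big[(1-e^{-\la\tau})(1-\cos p\cdot\xi)\big].
$$
By Lemma \ref{tau}, the first term is $\la/(2d\ga)+O((\la/\ga)^{6/5})$. By \eqref{Psi}, the second equals $\la/(2d\ga)$. By H\"older's inequality, the third is bounded by
$$
\la\,(\bE\tau^{6/5})^{5/6}\big(\bE(1-\cos p\cdot\xi)^6\big)^{1/6}\lesssim(\la/\ga)^{7/6}.
$$
Therefore
\begin{equation}\label{eta}
\eta=\frac\la\ga\big(1+O(\eps^{1/6})\big),\qquad\eta\lesssim\eps .
\end{equation}

Write $a=a_0\mathbf 1+a^\perp$, where $\mathbf 1=(1,\dots,1)$ and $a^\perp\perp\mathbf 1$. Then \eqref{sys} reads
$$
(1-M(0,0))a^\perp=g-\Delta a .
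$$
By \eqref{M0}, $1-M(0,0)$ is invertible on $\mathbf 1^\perp$, with a bound depending only on $d$. For small $\eps_0$ it follows that $|a^\perp|\lesssim\ga^{-1}+\eta|a_0|$. Summing the $d$ equations gives $\eta a_0+O(\eta|a^\perp|)=\sum_jg_j$. With \eqref{g} and \eqref{eta} we obtain
$$
\la a_0=1+O(\eps^{1/6}),\qquad\la|a^\perp|\lesssim\eps .
$$
Inserting this and \eqref{Z} into \eqref{Y},
\begin{equation}\label{res}
\|2\la Y-I\|_2\lesssim\eps^{1/8}.
\end{equation}

\subsection{From the resolvent to the semigroup}

This step is the usual Trotter--Kato argument. The function $\tilde Y=2\la Y$ satisfies $(\cL_p+\la)\tilde Y=2\la(\tilde Y-I)$. Hence
$$
e^{t\cL_p}\tilde Y-e^{-t\la}\tilde Y=2\la\int_0^te^{-\la(t-t')}e^{t'\cL_p}(\tilde Y-I)\,dt'.
$$
By Lemma \ref{contr}, $\|e^{t\cL_p}I-e^{-t\la}I\|_2\le4\|\tilde Y-I\|_2$ for all $t\ge0$. Now \eqref{res} completes the proof. \qed

\section{Proof of Theorem \ref{mixing}}\label{s6}

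Let $\|X\|_\infty=1$. We may assume $\ga t\ge1$. Denote by $X_{ab}$ the entries of $X(t)=e^{t\cL_0}X$, and put $a_j=\av{s_j^2X_{22}}$ and $z=X_{11}-X_{22}$. The evolution equation contains
\begin{align*}
X_{11}'&=-\om(X_{12}+X_{21}),\\
X_{22}'&=\om(X_{12}+X_{21})-2\ga\sum_js_j^2(X_{22}-a_j/2),\\
X_{12}'&=\om z-(iB+\Gamma)X_{12}.
\end{align*}
The first two lines show that $\av{\tr X(t)}$ is constant, so $X(t)\perp I$ for all $t$.

By \eqref{diss}, $-\frac d{dt}\|X(t)\|_2^2$ equals
$$
\cD=2\av{\Gamma(|X_{12}|^2+|X_{21}|^2)}+4\ga\sum_j\av{s_j^2|X_{22}-a_j/2|^2}.
$$
Hence $\int_0^\infty\cD\,dt\le2$. As $\av{\min\{s_i^2,s_j^2\}}>0$, we have $\ga|a_i-a_j|^2\lesssim\cD$. With $m=a_1/2$ it follows that
$$
\av{\Gamma|X_{22}-m|^2}\lesssim\cD .
$$

It remains to control $z$. The three equations above show that $\av{\Gamma|z'|^2}\lesssim\cD$. By Young's inequality,
\begin{align*}
\frac d{dt}\re\av{\Gamma\om\bar zX_{12}}
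&=\av{\Gamma\om^2|z|^2}+\re\av{\Gamma\om\big(\bar z'-(iB+\Gamma)\bar z\big)X_{12}}\\
&\ge\frac12\av{\Gamma\om^2|z|^2}-C\cD .
\end{align*}
The quantity being differentiated is bounded, so $\int_0^\infty\av{\Gamma\om^2|z|^2}dt\lesssim1$. Altogether,
$$
\ga\int_0^\infty\av{|k|^4|X(t')-m(t')I|^2}dt'\lesssim1 .
$$
Choose $t'\in[0,t]$ at which the integrand is at most $C/(\ga t)$. By Lemma \ref{contr}, $|X(t')-m(t')I|\lesssim1$. Splitting the torus at $|k|=r$, and using $X(t')\perp I$, we get
$$
\|X(t)\|_2^2\le\|X(t')\|_2^2\le\|X(t')-m(t')I\|_2^2\lesssim r+\frac1{r^4\ga t}.
$$
The choice $r=(\ga t)^{-1/5}$ gives the theorem. \qed

\end{document}
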